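\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\ii{\mathbf i}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cK{\mathcal K}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\fa{\mathfrak a}
\def\bE{\mathbf E}\def\bV{\mathbf V}\def\bpd{\bar\partial}
\def\PV{\mathrm{PV}}\def\HPV{\mathrm{HPV}}\def\HDF{\mathrm{HDF}}

\title{Cohomological traces for Landau-Ginzburg models\\ with non-compact critical locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

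\begin{document}
\maketitle

\begin{abstract}
Let $(X,W)$ be a holomorphic Landau-Ginzburg pair of dimension $d$ with Jacobian ideal $\cJ_W$, whose critical locus need not be compact. We prove that its bulk and boundary traces are non-degenerate whenever the complex space defined by $\cJ_W^{\max(1,d-3)}$ is holomorphically convex. The exponent is optimal for every $d\geq5$: with $d-4$ in its place, non-degeneracy of the bulk trace can depend on a Diophantine condition. We also show that duality with arbitrary coherent coefficients on $X\times\C$ holds if and only if the critical locus is convex with respect to the bulk algebra.
\end{abstract}

\tableofcontents

\section*{Introduction}

Babalic, Doryn, Lazaroiu and Tavakol \cite{BDLT} attached a bulk algebra, a category of branes and cohomological traces to a general B-type Landau-Ginzburg model. Doryn and Lazaroiu \cite{DL} proved that these traces are non-degenerate when the critical locus is compact. Here we study how far compactness can be relaxed.

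Let $(X,W)$ be a \emph{holomorphic Landau-Ginzburg (LG) pair} of dimension $d$. Thus $X$ is a connected non-compact complex manifold admitting a holomorphic volume form $\Omega$, which we fix, and $W$ is a non-constant holomorphic function. The partial derivatives of $W$ generate an ideal $\cJ_W\subset\cO_X$, whose zero set is the critical set $Z_W$.

For a coherent ideal $\cI$, let $\bV(\cI)$ be the complex space with structure sheaf $\cO_X/\cI$. It is \emph{holomorphically convex} if compact sets have compact hulls with respect to the global sections of $\cO_X/\cI$. This property passes to closed subspaces, but not to nilpotent thickenings. We set:
\[
m_d=\max(1,d-3).
\]

The \emph{bulk algebra} $\HPV(X,W)$ is the cohomology of the algebra $\PV(X)=\cA(X,\wedge TX)$ of polyvector-valued $(0,\bullet)$-forms, with differential $\delta_W=\bpd-\ii\,\partial W\lrcorner$. Here $\cA^p(X,\wedge^kTX)$ has degree $p-k$. Compactly supported forms give $\HPV_c(X,W)$, and the bulk trace defines the \emph{bulk pairing}:
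\[
\HPV(X,W)\times\HPV_c(X,W)\to\C,\qquad
\langle\omega,\eta\rangle=\int_X\Omega\wedge\big(\Omega\lrcorner(\omega\eta)\big).
\]
We call such a pairing \emph{perfect} if its first factor is Hausdorff in the quotient of the $C^\infty$ topology and its second factor maps bijectively to the continuous dual of the first. A perfect pairing is non-degenerate.

\begin{Main}\label{A}
Suppose that $\bV(\cJ_W^{m_d})$ is holomorphically convex. Then the bulk pairing is perfect. In particular, $\HPV_c^{-k}(X,W)\simeq\HPV^k(X,W)^*$ for all $k$.
\end{Main}

A \emph{holomorphic factorization} $a=(E,D)$ consists of a $\Z_2$-graded holomorphic vector bundle and an odd holomorphic endomorphism with $D^2=W$. For two of these, $Hom(E_1,E_2)$ carries the differential $\mathfrak d f=D_2f-(-1)^{\deg f}fD_1$. Let $\HDF(a_1,a_2)$ be the cohomology of $\cA(X,Hom(E_1,E_2))$ with respect to $\bpd+\mathfrak d$, and let $\HDF_c$ be its compactly supported version. The boundary traces define the \emph{boundary pairings}:
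\[
\HDF(a_1,a_2)\times\HDF_c(a_2,a_1)\to\C,\qquad
\langle\alpha,\beta\rangle=\int_X\Omega\wedge\operatorname{str}(\alpha\beta).
\]

\begin{Main}\label{B}
Suppose that $\bV\big((\cJ_W+W\cO_X)^{m_d}\big)$ is holomorphically convex, as is the case under the hypothesis of Theorem \ref{A}. Then the boundary pairing is perfect for all holomorphic factorizations $a_1,a_2$ of $W$.
\end{Main}

When $Z_W$ is compact, both hypotheses are automatic and the support condition does not change the cohomology \cite{BDLT}. We then recover Theorems A and B of \cite{DL}. The hypotheses also hold when $Z_W$ is Stein, and for \emph{every} $W$ when $X$ is holomorphically convex.

Non-degeneracy fails for general LG pairs, and the exponent in Theorem \ref{A} cannot be lowered. For an irrational real number $\tau$, consider the condition:
\begin{equation}\label{dio}
\exists\,c>0:\quad |k_1+k_2\tau|\geq c^{|k_1|+|k_2|}\quad\text{for all }k\in\Z^2\setminus\{0\}.
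\end{equation}
It holds for algebraic $\tau$ and fails for a dense set of Liouville numbers.

\begin{Main}\label{C}
For every $d\geq5$ there is a family of $d$-dimensional LG pairs with Morse-Bott potentials, indexed by irrational $\tau$, with the following properties. The space $\bV(\cJ_W^{d-4})$ is holomorphically convex and independent of $\tau$, and the bulk pairing is non-degenerate if and only if \eqref{dio} holds.

The same dichotomy occurs for a boundary pairing in a family of ten-dimensional pairs for which $\bV(\cJ_W)$ is a fixed holomorphically convex manifold.
\end{Main}

Once coefficients are allowed, there is an exact geometric criterion. Restricting the scalar component of a cocycle to $Z_W$ turns each element of $\HPV^0(X,W)$ into a function on $Z_W$. We call $(X,W)$ \emph{critically convex} if compact subsets of $Z_W$ have compact hulls with respect to these functions. Let $\cK_W=(\wedge TX,-\ii\,\partial W\lrcorner)$ be the sheaf Koszul complex. We say that \emph{Serre duality holds} for a complex of coherent sheaves if the cohomology of its Dolbeault complex pairs non-degenerately with that of the topological dual complex.

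\begin{Main}\label{D}
For every LG pair, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $(X,W)$ is critically convex.
\item[(b)] Serre duality holds for $\mathrm{pr}_X^*\cK_W\otimes\cF$ for every coherent sheaf $\cF$ on $X\times\C$.
\end{enumerate}
They imply that the bulk and boundary pairings are perfect. They hold when $\bV(\cJ_W^{\max(1,d-2)})$ is holomorphically convex, and this exponent is optimal for every $d\geq4$.
\end{Main}

We do not determine the optimal exponent for the boundary pairings taken alone.

For isolated singularities, non-degeneracy of the boundary traces is treated in \cite{DM}. After \cite{DL}, M.-L. Li \cite{Li} extended the bulk theorem to Koszul complexes of sections with compact zero locus, with vector bundle coefficients. S. Li and Wen \cite{LW} obtained duality by $L^2$ methods, and Kim \cite{Kim} proved the Cardy condition for algebraic models. These works retain compactness of the critical locus. For a single coherent sheaf on a holomorphically convex space, Hausdorffness of cohomology is due to Prill \cite{Prill} and Ramis \cite{Ramis}.

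That classical result controls only the second page of the relevant spectral sequence. Our complexes are not complexes of $\cO_X/\cJ_W$-modules, so the later differentials need not be linear over the functions on $\bV(\cJ_W)$. We reduce Theorems \ref{A} and \ref{B} to a situation with just one non-linear differential. It is a first order operator whose target is supported on a curve, and we show that such operators have closed range.

The examples of Theorem \ref{C} produce a vector field on a surface instead. Their computation uses substitution of a nilpotent critical point, an idea taken from Teleman \cite{Tel}. The small divisor mechanism is the one found for toroidal groups by Vogt \cite{Vogt} and Kazama \cite{Kaz}.

Sections \ref{s1}--\ref{s3} contain preparatory results on duality, spectral sequences and differential operators. Sections \ref{s4}, \ref{s5}, \ref{s6} and \ref{s7} prove Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D}, respectively.

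\paragraph{Notations and conventions}
Complex spaces are second countable and may be non-reduced. Complexes are $\Z_2$-graded unless a $\Z$-grading is indicated. Tensor products and commutators obey the Koszul sign rule. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Sections of a coherent sheaf form a Fr\'echet space, in which the sections of a coherent subsheaf are closed. On a Stein space, morphisms of coherent sheaves therefore have closed range on sections, by Cartan's Theorem B.
\item[(F2)] If $\pi$ is proper and $\cG$ is coherent, then $R^p\pi_*\cG$ is coherent and vanishes at points whose fibers have dimension less than $p$. For Stein open $S'$ we have $H^p(\pi^{-1}S',\cG)=\Gamma(S',R^p\pi_*\cG)$. See \cite{BS}.
\item[(F3)] A holomorphically convex space admits a proper holomorphic map to a Stein space, its Remmert reduction \cite{Wie}.
\item[(F4)] The sheaf of smooth functions on a complex manifold is flat over $\cO$, and holomorphic matrices have closed range on smooth functions \cite[Ch.~VI]{Mal}. Hence $\cG\mapsto\cA^p(U,\cG):=\Gamma(U,\cA^{0,p}\otimes_\cO\cG)$ is an exact functor from coherent sheaves to Fr\'echet spaces. The $\bpd$-cohomology of $\cA(U,\cG)=\bigoplus_p\cA^p(U,\cG)$ is $H^\bullet(U,\cG)$.
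\end{enumerate}

\section{Duality and separation for Fr\'echet complexes}\label{s1}

\begin{Definition}
An \emph{F-quotient} is a quotient $A/N$, where $A$ is Fr\'echet and $N$ is the continuous linear image of a Fr\'echet space. A \emph{morphism} $A/N\to A'/N'$ is a map induced by a continuous linear map $A\to A'$.
\end{Definition}

The cohomology of a Fr\'echet complex is an F-quotient, and so is a closed subspace of an F-quotient. A Hausdorff F-quotient is Fr\'echet.

\begin{Lemma}\label{fq}
\begin{enumerate}
\item[(i)] A surjective morphism of F-quotients is open. In particular, a continuous quasi-isomorphism of Fr\'echet complexes induces a homeomorphism on cohomology, and a finite-dimensional F-quotient is Hausdorff.
\item[(ii)] Let $Q'\to Q\to Q''$ be an exact sequence of morphisms. If $Q''$ is Hausdorff and the first map has closed kernel, then $Q$ is Hausdorff.
\item[(iii)] A continuous linear map from a product $\C^I$ to a Fr\'echet space has closed range.
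\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), write $N'$ as the image of a Fr\'echet space $A''$ and apply the open mapping theorem to $A\oplus A''\to A'$. For (ii), the kernel $K$ of $Q\to Q''$ is closed. By (i), $K$ is the quotient of $Q'$ by a closed subspace, so $\{0\}$ is closed in $K$ and hence in $Q$. For (iii), a Hausdorff quotient of $\C^I$ is again a product of lines, and such a product has no strictly coarser Hausdorff locally convex topology \cite[Ch.~IV]{Sch}. The image is therefore complete.
\end{proof}

\begin{Lemma}\label{pert}
Consider two finitely $\Z$-graded vector spaces, each with anticommuting differentials $b$ of degree $1$ and $b'$ of degree at most $0$. If a degree zero map commutes with $b,b'$ and is a quasi-isomorphism for $b$, then it is one for $b+b'$.
\end{Lemma}

\begin{proof}
The cone is $b$-acyclic. The top component of a $(b+b')$-cocycle in the cone is $b$-closed, so it equals $bw$ for some homogeneous $w$. Subtracting $(b+b')w$ lowers the top degree. After finitely many steps we reach zero.
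\end{proof}

The next criterion is essentially due to Serre \cite{Serre}.

\begin{Proposition}\label{crit}
For a Fr\'echet complex $(M,\delta)$, the pairing $H(M)\times H(M^*)\to\C$ is non-degenerate if and only if $H(M)$ is Hausdorff, and it is then perfect. The same holds for the bulk and boundary pairings of any LG pair.
\end{Proposition}

\begin{proof}
The cocycles of $M^*$ are the functionals vanishing on $\delta M$. By Hahn-Banach, the radical of the pairing in $H(M)$ is the closure of zero, and $H(M^*)\to H(M)^*$ is onto. Suppose that $\delta M$ is closed and that $\lambda\in M^*$ vanishes on $\ker\delta$. Then $\lambda=\nu\circ\delta$, where $\nu$ is continuous on $\delta M$ by the open mapping theorem. Extending $\nu$ to $M$ shows that $\lambda$ is exact.

The trace pairings identify the duals of the bulk and boundary complexes with the corresponding complexes of compactly supported currents \cite[\S\S4.3, 5.5]{DL}. This identification does not use compactness of $Z_W$. The inclusion of compactly supported smooth forms is a quasi-isomorphism for $\bpd$ by the Dolbeault lemma, hence for the total differential by Lemma \ref{pert}.
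\end{proof}

\section{The spectral sequence of a Koszul complex}\label{s2}

\begin{Definition}
A \emph{Koszul datum} $(X,V,s)$ consists of any connected complex manifold $X$, a holomorphic vector bundle $V$ and a non-zero morphism $s:V\to\cO_X$. We write $d=\dim X$ and $\cJ=\operatorname{im}s$. We let $Z$ be the zero set of $s$ and $\cK=(\wedge V,\iota_s)$ the Koszul complex.
\end{Definition}

Fix such a datum and a complex $\cF$ of coherent sheaves. For open $U\subset X$, set:
\[
R(U)=\cA(U,\cK),\qquad M(U)=\cA(U,\cK\otimes\cF).
\]
Then $R(U)$ is a $\Z$-graded supercommutative dg-algebra and $M(U)$ is a dg-module over it. We denote both differentials by $\delta$. The cohomology sheaf $\cH$ of $\cK\otimes\cF$ is annihilated by $\cJ$, since $[\iota_s,v\wedge]=s(v)$ for local sections $v$ of $V$.

Filter $M(U)$ by the closed subcomplexes $F^p$ of forms of degree at least $p$. This filtration is finite. With $N_r^p=F^p\cap\delta^{-1}F^{p+r}$, the pages of its spectral sequence are the F-quotients:
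\[
\bE_r^p=N_r^p\big/\big(N_{r-1}^{p+1}+\delta N_{r-1}^{p-r+1}\big),\qquad d_r:\bE_r^p\to\bE_r^{p+r}.
\]
By (F4), we have $\bE_1^p=\cA^p(U,\cH)$ and $\bE_2^p=H^p(U,\cH)$.

\begin{Lemma}\label{ss}
\begin{enumerate}
\item[(i)] If $U'\subset U$ and $U'\cap Z=U\cap Z$, then $H(M(U))\to H(M(U'))$ is a homeomorphism.
\item[(ii)] If $\bE_r$ is Hausdorff, then $\bE_{r+1}\simeq H(\bE_r,d_r)$ topologically.
\item[(iii)] If $\bE_\infty$ is Hausdorff, then so is $H(M(U))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i), restriction is bijective on $\bE_2$, so Lemma \ref{fq}(i) applies. In (ii), the surjection $N_{r+1}^p\to\ker d_r$ is open. For (iii), set $H_p=(F^p\cap\ker\delta)/(F^p\cap\operatorname{im}\delta)$. Apply Lemma \ref{fq}(ii) to the exact sequences $0\to H_{p+1}\to H_p\to\bE_\infty^p$, by descending induction on $p$.
\end{proof}

The next lemma uses a truncation of the Skoda complex from the proof of the Brian\c con-Skoda theorem; see \cite[\S9.6]{Laz}.

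\begin{Lemma}\label{lift}
Suppose that $\cJ$ is invertible, and let $h\in\Gamma(U,\cO_X/\cJ^m)$ with $m\geq1$. There is $f=f_0+\dots+f_m$, with $f_k\in\cA^k(U,\wedge^kV)$, such that $f_0$ lifts $h$ and $\delta f$ has form degree $m+1$.
\end{Lemma}

\begin{proof}
A partition of unity gives a smooth lift $f_0$ with $\bpd f_0\in\cA^1(U,\cJ^m)$. The sequence of locally free sheaves
\[
\wedge^mV\to\cJ\wedge^{m-1}V\to\dots\to\cJ^{m-1}V\to\cJ^m\to0
\]
is exact. Indeed, it is part of the Koszul complex of the surjection $V\otimes\cJ^{-1}\to\cO_X$, twisted by $\cJ^m$. We can thus solve $\iota_sf_k=-\bpd f_{k-1}$ successively, with $f_k\in\cA^k(U,\cJ^{m-k}\wedge^kV)$ for $1\leq k\leq m$. At each step the right side is $\iota_s$-closed by the preceding equation. Finally, $\delta f=\bpd f_m$.
\end{proof}

Now let $\pi:\bV(\cJ^m)\to S$ be a proper map to a Stein space. For Stein open $S'\subset S$, write $\bE_r^p(S')$ for the spectral sequence of the open set $U=X\setminus(Z\setminus\pi^{-1}S')$.

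\begin{Proposition}\label{pages}
Suppose that $\cJ$ is invertible. For $2\leq r\leq m+1$ there are coherent subquotients $\cE_r^p$ of $R^p\pi_*\cH$ with $\bE_r^p(S')\simeq\Gamma(S',\cE_r^p)$ topologically. For every local holomorphic function $h$ on $S$, the commutator $[d_{m+1},h]$ is $\cO_S$-linear.
\end{Proposition}

\begin{proof}
For $r=2$ the bijection is (F2). That it is topological is Prill's lemma \cite{Prill}, whose proof in our setting is as follows. If $S'\Subset S$, finitely many Dolbeault cocycles generate $R^p\pi_*\cH$ over $S'$. Both sides are then the same topological quotient of some $\cO(S')^k$, by Lemma \ref{fq}(i). For general $S'$, restriction to such subsets shows that the bijection is continuous. Its source is therefore Hausdorff, and the open mapping theorem applies.

Given $h\in\cO(S')$, lift $\pi^*h$ to $f$ by Lemma \ref{lift}. We have:
\[
\delta(fu)=f\,\delta u+(\delta f)u,
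\]
and the last term raises the filtration by $m+1$. Thus multiplication by $f$ acts on the pages with $r\leq m+1$ and commutes with $d_r$ for $r\leq m$. On $\bE_1$ it is multiplication by $\pi^*h$. Since the differentials commute with restriction, $d_2,\dots,d_m$ are successively morphisms of coherent sheaves. The first assertion follows from Cartan's Theorem B, (F1) and Lemma \ref{ss}(ii).

Finally, $[d_{m+1},h]$ is induced by multiplication by $\delta f$. This commutes with the lift of any other function, because $R(U)$ is supercommutative.
\end{proof}

\section{Differential operators on Stein curves}\label{s3}

A $\C$-linear morphism $P:\cE\to\cE'$ of coherent sheaves on $S$ is a \emph{first order operator} if all commutators $[P,h]$ are $\cO_S$-linear. Equivalently, $P(ghu)=gP(hu)+hP(gu)-ghPu$. Hence, for every ideal $\fa$:
\begin{equation}\label{square}
P(\fa^2\cE)\subset\fa\cE'.
\end{equation}

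\begin{Proposition}\label{curve}
Let $S$ be Stein, and let $P:\cE\to\cE'$ be a first order operator which is continuous on global sections. If $\dim\operatorname{supp}\cE'\leq1$, then $P\,\Gamma(S,\cE)$ is closed.
\end{Proposition}

\begin{proof}
Apply \eqref{square} with $\fa=\operatorname{Ann}\cE'$. We may replace $\cE$ by $\cE/\fa^2\cE$ and $S$ by $\bV(\fa^2)$, so assume that $\dim S\leq1$.

\emph{Step 1: modification along a discrete set.}
Call a coherent subsheaf \emph{large} if the quotient has discrete support. It suffices to prove the result for a restriction $P:\cE_0\to\cE_0'$ to large subsheaves. Indeed, if $P\Gamma(\cE_0)$ is closed, then $\Gamma(\cE)/\Gamma(\cE_0)\simeq\C^I$ has closed image in $\Gamma(\cE')/P\Gamma(\cE_0)$ by Lemma \ref{fq}(iii). By \eqref{square}, every large $\cE_0'$ contains the image of some large $\cE_0$.

Call a sheaf \emph{pure} if it has no non-zero local sections with discrete support. In a coherent sheaf, such sections form a coherent subsheaf with discrete support. By Artin-Rees, some large subsheaf meets it trivially. We may therefore assume that $\cE'$ and $\cE$ are pure. They are then annihilated by the discretely supported sections of $\cO_S$, so we may also assume that $\cO_S$ is pure.

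\emph{Step 2: reduction to a Riemann surface.}
At each singular point $y$ of $S_{\rm red}$, enlarge $\cO_{S,y}$ inside its total ring of fractions by adjoining the idempotents of the branches and lifts of local parameters on their normalizations. These elements are integral, since they are integral modulo nilpotents. We obtain a coherent algebra $\cO'\supset\cO_S$. Its analytic spectrum $C'$ is finite over $S$, and the reduction $C$ of $C'$ is a smooth Stein curve.

On each component of $C'$, the nilradical $\mathfrak n$ is nilpotent by purity. The obstructions to extending $\mathrm{id}_C$ to a retraction $C'\to C$ lie in the groups $H^1(C,TC\otimes\mathfrak n^k/\mathfrak n^{k+1})$, which vanish. Choose such a retraction.

Let $\mathfrak c$ be the conductor of $\cO_S\subset\cO'$. A pure sheaf $\cG$ embeds in its sheaf of meromorphic sections, so its large subsheaf $\mathfrak c\cG$ is an $\cO'$-module. By Step 1, we may assume that $\cE'$ and $\cE$ are pure $\cO'$-modules. The retraction makes them vector bundles on $C$. Away from a discrete set, $P$ respects the branches and is of first order over $\cO_C$. By purity this holds everywhere. Since a product of closed subspaces is closed, we may take $S=C$ to be a connected open Riemann surface.

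\emph{Step 3: reduction to a determined system.}
Choose a nowhere vanishing holomorphic vector field $\partial$ on $C$. The map $h\mapsto[P,h]$ is a derivation, so $[P,h]=(\partial h)\sigma$ for a bundle map $\sigma:\cE\to\cE'$. We use induction on the sum of the two ranks.

Suppose that $\cN=\ker\sigma$ is non-zero. Then $P|_\cN$ is linear, and the range of $P$ is the preimage of the range of the induced operator $\cE/\cN\to\cE'/P\cN$. The latter range is closed by Step 1 and induction.

Suppose next that $\operatorname{im}\sigma$ has smaller rank than $\cE'$. The composite $\bar P:\cE\to\cE'/\operatorname{im}\sigma$ is linear, so it has closed range. The restriction $P:\ker\bar P\to\operatorname{im}\sigma$ has closed range by induction. If $Pu_n\to g$, the open mapping theorem for $\bar P$ gives $u_n=u_n'+u_n''$ with $u_n'$ convergent and $\bar Pu_n''=0$. Then $Pu_n''$ converges, and $g$ lies in the range of $P$.

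\emph{Step 4: the determined case.}
After trivializing the bundles, we are left with $P=\sigma\partial+\beta$, where $\sigma,\beta$ are square matrices and $\det\sigma\not\equiv0$. Exhaust $C$ by smoothly bounded domains $C_j\Subset C$ with $\det\sigma\neq0$ on their boundaries. Let $B_j^k$ be the Banach space of vector-valued functions which are holomorphic on $C_j$ and of class $C^k$ on its closure.

The operator $\partial:B_j^1\to B_j^0$ is Fredholm, since its range is defined by finitely many period conditions. Multiplication by $\sigma$ is injective on $B_j^0$, and its range contains the subspace $(\det\sigma)B_j^0$ of finite codimension. The map $\beta:B_j^1\to B_j^0$ is compact. Thus $P:B_j^1\to B_j^0$ is Fredholm.

If $g$ is in the closure of the global range, the solutions of $Pu=g$ in $B_j^1$ therefore form a non-empty finite-dimensional affine space. In an inverse sequence of such spaces the images stabilize, so the inverse limit is non-empty. This gives a global solution.
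\end{proof}

\section{Non-degeneracy of the bulk pairing}\label{s4}

\subsection{Principalization}\label{princ}

We use principalization of ideals on not necessarily compact manifolds \cite{Wlo}. It gives a proper surjection $\mu:X'\to X$ such that $\cJ'=\cJ\cO_{X'}$ is invertible, and which over a neighborhood of each compact set is a finite sequence of blow-ups with smooth centers. In particular, $R\mu_*\cO_{X'}=\cO_X$.

If $\cF$ is a complex of vector bundles, pullback $M(X)\to\cA(X',\mu^*(\cK\otimes\cF))$ is thus a quasi-isomorphism for $\bpd$. By Lemmas \ref{pert} and \ref{fq}(i), it induces a homeomorphism on total cohomology. Moreover, $\bV(\cJ'^m)$ is proper over $\bV(\cJ^m)$, so it is holomorphically convex when the latter is.

\subsection{The separation theorem}

\begin{Theorem}\label{sep}
Let $(X,V,s)$ be a Koszul datum, and suppose that $\bV(\cJ^m)$ is holomorphically convex for some $m\geq\max(1,d-3)$. Then $H(\cA(X,\cK\otimes\cF))$ is Hausdorff for every complex $\cF$ of holomorphic vector bundles.
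\end{Theorem}

\begin{proof}
By Subsection \ref{princ}, we may assume that $\cJ=\cO_X(-Y'-Y'')$. Here the effective divisor $Y''$ consists of the compact irreducible components and $Y'$ of the non-compact ones.

\emph{Suppose first that $Y''=0$.} Let $\pi:\bV(\cJ^m)\to S$ be the Remmert reduction. Its fibers contain no component of $Z$, so they have dimension at most $d-2\leq m+1$. By (F2), $R^p\pi_*\cH=0$ for $p>m+1$. Over the support of $R^{m+1}\pi_*\cH$, the fibers have dimension at least $d-2$. Since $\dim Z\leq d-1$, this support has dimension at most one.

By Proposition \ref{pages}, the page $\bE_{m+1}$ is Hausdorff. The only differential that can be non-zero on this or any later page is:
\[
d_{m+1}:\Gamma(S,\cE_{m+1}^0)\to\Gamma(S,\cE_{m+1}^{m+1}).
\]
It is a continuous first order operator, so Proposition \ref{curve} shows that its range is closed. Lemma \ref{ss}(ii),(iii) gives the conclusion.

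\emph{In general}, $s$ defines a morphism $V(Y'')\to\cO_X$ with image $\cO_X(-Y')\supset\cJ$. This Koszul datum satisfies the hypothesis and belongs to the case just treated. Let $\cK'$ be its Koszul complex and set $\cF'=\cF(-rY'')$, where $r=\operatorname{rk}V$. The inclusions $\wedge^kV((k-r)Y'')\subset\wedge^kV$ give an exact sequence of complexes:
\[
0\to\cK'\otimes\cF'\to\cK\otimes\cF\to\cG\to0,
\]
with $\cG$ supported on $Y''$. Write $0\to M'\to M\to M''\to0$ for the resulting sequence of Dolbeault complexes. We know that $H(M')$ is Hausdorff.

Each connected component of $Y''$ lies in a fiber of the Remmert reduction, and is therefore compact. By the Cartan-Serre finiteness theorem, $M''$ is a product of Fr\'echet complexes with finite-dimensional cohomology. Hence $H(M'')\simeq\C^I$ topologically.

The connecting map $H(M'')\to H(M')$ is continuous, because $\delta^{-1}M'\subset M$ maps openly onto the cocycles of $M''$. Its range is closed by Lemma \ref{fq}(iii). Lemma \ref{fq}(ii), applied to $H(M')\to H(M)\to H(M'')$, completes the proof.
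\end{proof}

\subsection{Proof of Theorem \ref{A}}

Apply Theorem \ref{sep} with $V=TX$, $s=-\ii\,\partial W$ and $\cF=\cO_X$, and use Proposition \ref{crit}. \qed

\section{Non-degeneracy of the boundary pairings}\label{s5}

\subsection{Relation to a Koszul complex}

Let $a_1,a_2$ be holomorphic factorizations. In this section we take:
\begin{equation}\label{bdatum}
V=\cO_X\oplus TX,\qquad s=-\ii\,(W,\partial W),\qquad\cF=(Hom(E_1,E_2),\mathfrak d).
\end{equation}
The following argument exponentiates the Atiyah cocycle of $a_2$, as in the bulk-boundary maps of \cite{BDLT}.

\begin{Proposition}\label{summand}
The Fr\'echet complex $\cA(X,\cF)$ is a direct summand of $\cA(X,\cK\otimes\cF)$.
\end{Proposition}

\begin{proof}
Write the differential of the second complex as $\delta_0+\iota_s$, where $\delta_0=\bpd+\mathfrak d$. Choose an even connection on $E_2$. In local holomorphic coordinates $z^1,\dots,z^d$, let $\nabla_i$ be the covariant derivative along $\partial/\partial z^i$, acting coefficientwise on $(0,\bullet)$-forms. Set $\mathbb D=\bpd+D_2$, so that $\mathbb D^2=W$, and define:
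\[
A_0=\tfrac12D_2,\qquad A_i=[\nabla_i,\mathbb D]\quad(1\leq i\leq d).
\]
These are odd $End(E_2)$-valued forms, and they satisfy:
\[
[\mathbb D,A_0]=W,\qquad[\mathbb D,A_i]=[\nabla_i,\mathbb D^2]=\partial_iW.
\]

Let $\iota^0,\iota^1,\dots,\iota^d$ be the contractions dual to the frame $(1,\partial/\partial z^1,\dots,\partial/\partial z^d)$ of $V$. With the $A_i$ acting by left composition, put $\Theta=-\ii\sum_{i=0}^dA_i\iota^i$. Holomorphic transition matrices commute with $\mathbb D$, so $\Theta$ is globally defined. It is even, continuous and nilpotent. The relations above give $[\delta_0,\Theta]=\iota_s$ and $[\iota_s,\Theta]=0$, whence:
\[
e^{-\Theta}\delta_0e^{\Theta}=\delta_0+\iota_s.
\]
Since $\delta_0$ preserves the exterior degree in $V$, the component $\wedge^0V$ splits off.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

The ideal of the datum \eqref{bdatum} is $\cJ_W+W\cO_X$. Theorem \ref{sep} and Proposition \ref{summand} show that $\HDF(a_1,a_2)$ is Hausdorff. Now apply Proposition \ref{crit}. \qed

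\section{Models with degenerate pairings}\label{s6}

\subsection{A family of Morse-Bott pairs}\label{family}

Fix $m,n\geq1$ and $v\in\C^n$. Let $\Delta$ be the unit disc, $\T=\C/(\Z+\ii\Z)$ and $G=(\C/\Z)^n\simeq(\C^*)^n$. Consider the smooth manifold:
\[
X=\Delta\times\T^{m+1}\times G,
\]
with coordinates $(x,z_0,\dots,z_m,y)$. Define a complex structure by the local holomorphic coordinates:
\[
x,\qquad\zeta_0=z_0,\qquad\zeta_j=z_j+x\bar z_j\quad(1\leq j\leq m),\qquad\eta=y+x^m\bar z_0v.
\]
Deck transformations translate $(\zeta,\eta)$ by holomorphic functions of $x$. Hence the complex structure is well defined, $dx\wedge d\zeta\wedge d\eta$ is a holomorphic volume form, and the vector fields $e_j=\partial/\partial\zeta_j$ and $\partial/\partial\eta_a$ are global.

Take $W=\ii x^2/2$. This gives an LG pair with $d=m+n+2$, $\cJ_W=(x)$ and $Z=\T^{m+1}\times G$. Modulo $x^m$, the transition functions do not depend on $v$, and $\eta$ defines a proper holomorphic map to $G$. Thus $\bV(\cJ_W^m)$ is holomorphically convex and independent of $v$.

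Let $\partial_v=\sum v_a\,\partial/\partial y_a$, acting on $\cO(G)$. On $X$, set:
\[
\theta_j=\bpd\bar z_j\quad(0\leq j\leq m),\qquad\epsilon=\sum_{j=1}^m\theta_je_j,\qquad e_v=\sum_av_a\,\partial/\partial\eta_a.
\]
Let $\Lambda\subset\PV(X)$ be the exterior algebra on the cocycles $\theta_j$, $e_j$ and $\partial/\partial\eta_a$. The element $\gamma=-(-\epsilon)^m\theta_0$ of $\Lambda$ is non-zero.

\begin{Proposition}\label{model}
The space $\HPV(X,W)$ is topologically isomorphic to the cohomology of the complex $(\cO(G)\otimes\Lambda,\gamma\partial_v)$. This isomorphism preserves the restriction of the scalar component to $Z$.
\end{Proposition}

\begin{proof}
The coordinate field $\partial/\partial x$ of the smooth product is a global vector field of type $(1,0)$. In holomorphic coordinates it reads:
\[
\xi=\partial_x+\sum_{j=1}^m\bar z_je_j+mx^{m-1}\bar z_0e_v.
\]
View $h(x,y)\in\cO(\Delta\times G)$ as a smooth function on $X$. Then:
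\[
\delta_Wh=-x^m\theta_0\,\partial_vh,\qquad\delta_W\xi=\varphi(x):=x+\epsilon+mx^{m-1}\theta_0e_v.
\]
Hence $A=A_0\oplus\xi A_0$, with $A_0=\cO(\Delta\times G)\otimes\Lambda$, is a dg-subalgebra of $\PV(X)$.

We claim that its inclusion is a quasi-isomorphism. Since $x-\delta_W\xi$ is a nilpotent cocycle, a power of $x$ is exact in $A$. So $x$ acts nilpotently on the cohomology of $\PV(X)/A$. It remains to show that $x$ also acts bijectively, that is, that the inclusion induces a quasi-isomorphism between the cones of multiplication by $x$.

The first cone is quasi-isomorphic to $A/xA$. Restriction to $Z$ maps the second quasi-isomorphically to $\cA(Z,\wedge TX|_Z)$, by Lemma \ref{pert}. Filter both by the degree in $\xi$. The graded map is a finite sum of copies of:
\[
\cO(G)\otimes\wedge(d\bar z_0,\dots,d\bar z_m)\to\cA(\T^{m+1}\times G),
\]
which is a quasi-isomorphism by the K\"unneth formula. This proves the claim.

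The complex $A$ is the cone of multiplication by $\varphi$ on $A_0$. Consider the even nilpotent element:
\[
x_*=-\epsilon-m(-\epsilon)^{m-1}\theta_0e_v\in\Lambda.
\]
As $\theta_0^2=0$, we have $\varphi(x_*)=0$ and $\varphi=(x-x_*)(1+\nu)$ with $\nu$ nilpotent. Multiplication by $x-x_*$ is injective on $A_0$. The finite Taylor substitution $x\mapsto x_*$ identifies its cokernel with $\cO(G)\otimes\Lambda$, where the induced differential is $-x_*^m\theta_0\partial_v=\gamma\partial_v$.

We have obtained continuous quasi-isomorphisms $\PV(X)\leftarrow A\to\cO(G)\otimes\Lambda$. Both preserve the scalar component at $x=0$, and Lemma \ref{fq}(i) applies.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Take $m=d-4$, $n=2$ and $v=(1,\tau)$. The range of $\gamma\partial_v$ is $\partial_v\cO(G)\otimes\gamma\Lambda$. By Propositions \ref{crit} and \ref{model}, the bulk pairing is non-degenerate exactly when $\partial_v\cO(G)$ is closed.

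Write $|k|=|k_1|+|k_2|$. The elements of $\cO(G)$ are the series $\sum c_ke^{2\pi\ii k\cdot y}$ with $\sum|c_k|\rho^{|k|}<\infty$ for every $\rho>0$. The operator $\partial_v$ multiplies $c_k$ by $2\pi\ii\,k\cdot v$, so the closure of its range is $\{c_0=0\}$. If \eqref{dio} holds, termwise division shows that this is the range.

If \eqref{dio} fails, choose distinct non-zero $k^{(j)}$ with $|k^{(j)}\cdot v|<j^{-|k^{(j)}|}$. Then
\[
\sum_j(k^{(j)}\cdot v)\,e^{2\pi\ii k^{(j)}\cdot y}
\]
belongs to the closure of the range. A preimage would have infinitely many coefficients equal to $1/(2\pi\ii)$, which is impossible. This proves the first assertion.

For the second, start from the pair with $d=5$ and let $p:\widetilde X\to X$ be the total space of $TX$. Its canonical bundle $p^*K_X^2$ is trivial. Let $\mathbf t$ be the tautological section of $p^*TX$. Put $s=x\,dx$ and $\widetilde W=s(\mathbf t)=x\,dx(\mathbf t)$. The critical space is $TZ\simeq Z\times\C^4$, which is holomorphically convex and independent of $\tau$. Consider the factorization:
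\[
a=(E,D)=(\wedge p^*T^*X,\ \iota_{\mathbf t}+s\wedge).
\]

Projection to $\wedge^0$ in the target, followed by restriction to the zero section, gives a continuous chain map:
\[
\cA(\widetilde X,End(E))\to\cA(X,Hom(\wedge T^*X,\cO_X))\simeq(\PV(X),\delta_W).
\]
Give $\cA^q(Hom(\wedge^i,\wedge^j))$ degree $q+i-j$. Then $b=\bpd+[\iota_{\mathbf t},\cdot\,]$ has degree $1$ and $b'=[s\wedge,\cdot\,]$ has degree $-1$. Our map is a quasi-isomorphism for $b$, since $(E,\iota_{\mathbf t})$ resolves the zero section. By Lemmas \ref{pert} and \ref{fq}(i), $\HDF(a,a)\simeq\HPV(X,W)$ topologically. Proposition \ref{crit} completes the proof. \qed

\section{Duality with coherent coefficients}\label{s7}

Let $(X,V,s)$ be a Koszul datum. The scalar component $f_0$ of a degree zero cocycle $f\in R(X)$ satisfies $\bpd f_0\in\cA^1(X,\cJ)$, so it defines a section of $\cO_X/\cJ$. This section depends only on the class of $f$. Let $\mathcal B$ be the algebra of the resulting functions on $Z$. We call the datum \emph{convex} if, for each compact $L\subset Z$, the hull
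\[
\widehat L=\{x\in Z:\ |g(x)|\leq\textstyle\sup_L|g|\ \text{ for all }g\in\mathcal B\}
\]
is compact. For $(X,TX,-\ii\,\partial W)$ this is critical convexity.

\subsection{Sufficiency of convexity}

Let $\cF$ be any complex of coherent sheaves. For open $\Pi\subset Z$, write $U_\Pi=X\setminus(Z\setminus\Pi)$ and $H[\Pi]=H(M(U_\Pi))$. Polydiscs below are centered at zero and may have infinite radii.

\begin{Lemma}\label{runge}
Suppose that $g\in\mathcal B^N$ maps an open set $O\subset Z$ properly to a polydisc $\Delta\subset\C^N$. For polydiscs $\Delta''\subset\Delta'\Subset\Delta$, the space $H[O\cap g^{-1}\Delta']$ is Hausdorff and has dense image in $H[O\cap g^{-1}\Delta'']$.
\end{Lemma}

\begin{proof}
Represent $g$ by a tuple of cocycles $f=\phi+\nu$, where $\phi$ is the scalar part and $\nu$ is nilpotent. For open $S'\subset\Delta$, put $U(S')=U_O\cap\phi^{-1}S'$. By Lemma \ref{ss}(i), this open set computes $H[O\cap g^{-1}S']$. The finite sum
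\[
h(f)=\sum_\alpha\frac{(\partial^\alpha h)(\phi)}{\alpha!}\,\nu^\alpha
\]
defines a continuous algebra map $\cO(S')\to R(U(S'))$. It takes values in cocycles, since $\delta h(f)=\sum_j(\partial_jh)(f)\,\delta f^j=0$. Thus $M(U(S'))$ is a filtered complex of $\cO(S')$-modules.

On $\bE_1$, this action is the one given by the proper holomorphic map $(O,\cO_X/\cJ)\to\Delta$ defined by $\phi$. Indeed, $\phi$ is locally congruent modulo $\cJ\cA^0$ to a holomorphic map, and composition with a holomorphic function preserves this congruence.

All differentials $d_r$ are now linear. By (F2) and Cartan's Theorem B, every page with $r\geq2$ consists, on Stein open sets, of the sections of a coherent sheaf. The filtration is finite. Hence the presheaf $S'\mapsto H(M(U(S')))$ has a coherent sheafification $\cN$, and it agrees with $\cN$ on Stein open sets by the five lemma.

Choose $k$ cocycles over $\Delta$ which generate $\cN$ over $\Delta'$. They give a surjective morphism $\cO(\Delta')^k\to H(M(U(\Delta')))$, whose kernel is closed by (F1). Lemma \ref{fq}(i) shows that the target is Hausdorff. The same cocycles generate over $\Delta''$, and density follows from the density of polynomials in $\cO(\Delta'')$.
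\end{proof}

\begin{Proposition}\label{suff}
If $(X,V,s)$ is convex, then $H(M(X))$ is Hausdorff for every complex $\cF$ of coherent sheaves.
\end{Proposition}

\begin{proof}
We follow the classical exhaustion by analytic polyhedra. Given a compact $L\subset Z$, choose an open $O\Subset Z$ containing $\widehat L$. By compactness of $\partial O$, there is $g\in\mathcal B^N$ with $|g|<1$ on $L$ and $|g|\geq2$ on $\partial O$, where $|g|=\max|g^j|$. Then $g$ maps $O\cap\{|g|<2\}$ properly to the polydisc of radius two. Put $\Pi=O\cap\{|g|<1\}$. By Lemma \ref{runge}, $H[\Pi]$ is Hausdorff.

Let $\Pi'\supset\overline\Pi$ be a second such polyhedron, defined by $O'$ and $g'$. Apply Lemma \ref{runge} to $(g',g)$ on $O'\cap\{|g'|<2\}$, with infinite radii in the second factor. Since $g$ is bounded on $\Pi'$, we find that $H[\Pi']$ has dense image in $H[\Pi'\cap\{|g|<1\}]$. The latter surjects onto $H[\Pi]$, because $\Pi$ is open and closed in $\Pi'\cap\{|g|<1\}$.

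Exhaust $Z$ by nested polyhedra $\Pi_j$, so that the sets $U_j=U_{\Pi_j}$ exhaust $X$. Cutoff functions show that $M(U_{j+1})$ has dense image in $M(U_j)$. Together with density on cohomology, this gives density on cocycles.

Let $u\in M(X)$ be a limit of coboundaries. The sets $\{w\in M(U_j):\delta w=u\}$ are non-empty and completely metrizable, and their restriction maps have dense range. By the Mittag-Leffler theorem their inverse limit is non-empty. Hence $u$ is a coboundary.
\end{proof}

\subsection{Necessity of convexity}

\begin{Proposition}\label{nec}
If $(X,V,s)$ is not convex, there is a closed discrete set in $X\times\C$, with ideal $\cI$, such that the cohomology of $M_\cI=\cA(X\times\C,\mathrm{pr}_X^*\cK\otimes\cI)$ is not Hausdorff.
\end{Proposition}

\begin{proof}
The hull of some compact set $L$ contains a sequence $(x_n)$ without accumulation point. Let $\cI$ be the ideal of the points $(x_n,1/n)$, and let $t$ be the coordinate on $\C$. Choose smooth functions $\chi_n$ with disjoint, locally finite supports, equal to one near these points. The formula $\beta(c)=\sum c_n\bpd\chi_n$ defines a continuous map from $\C^{\mathbb N}$ to the cocycles of $M_\cI$.

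If $c_n=q(1/n)$ for a polynomial $q$, then $\beta(c)$ is the coboundary of $\sum c_n\chi_n-q(t)\in M_\cI$. Such sequences are dense in $\C^{\mathbb N}$, so every $\beta(c)$ is a limit of coboundaries.

Suppose that $\beta(c)=\delta w$ for $c_n=n$, with $w\in M_\cI$ of degree zero. Then $f=\sum n\chi_n-w$ is a cocycle of $\cA(X\times\C,\mathrm{pr}_X^*\cK)$ with $f_0(x_n,1/n)=n$. Its restriction to each slice $X\times\{1/n\}$ is a cocycle of $R(X)$. Since $x_n\in\widehat L$, we obtain $n\leq\sup_{L\times[0,1]}|f_0|$ for all $n$, a contradiction.
\end{proof}

\subsection{A finite order criterion for convexity}

\begin{Proposition}\label{order}
If $\bV(\cJ^m)$ is holomorphically convex for some $m\geq\max(1,d-2)$, then $(X,V,s)$ is convex.
\end{Proposition}

\begin{proof}
It suffices to find, for each sequence $(x_n)$ in $Z$ without accumulation point, a function in $\mathcal B$ which is unbounded on it. Such a sequence lifts to the principalization, and $\mu^*$ is bijective on cohomology. So assume that $\cJ$ is invertible, and apply Proposition \ref{pages} to $\cF=\cO_X$ and the Remmert reduction $\pi$.

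Since $m+1\geq d-1$, all terms with $p>m+1$ vanish. The support $\Sigma$ of $\cE_{m+1}^{m+1}$ is discrete, because the fiber over each of its points contains a component of $Z$. Let $\fa$ be the annihilator of this sheaf. The first order operator $h\mapsto d_{m+1}(h\cdot1)$ kills constants, and it kills $\fa^2$ by \eqref{square}.

By Cartan's Theorem B, there is $h\in\cO(S)$ which is unbounded on the infinite closed discrete set $\{\pi(x_n)\}$ and is congruent to a constant modulo $\fa^2$ at each point of $\Sigma$. Then $h\cdot1$ survives to $\bE_\infty^0$. The degree zero part of a representing cocycle shows that $h\circ\pi\in\mathcal B$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

If (a) holds, the pulled back datum on $X\times\C$ is convex, since the coordinate $t$ is a cocycle. Propositions \ref{suff} and \ref{crit} give (b). Propositions \ref{nec} and \ref{crit} give the converse.

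Assume (a). Proposition \ref{suff} with $\cF=\cO_X$ shows that $\HPV(X,W)$ is Hausdorff. The datum \eqref{bdatum} is also convex, because its algebra $R(X)$ contains $\PV(X)$ and its zero set is closed in $Z_W$. By Propositions \ref{suff} and \ref{summand}, every $\HDF(a_1,a_2)$ is Hausdorff. All the pairings are therefore perfect.

The finite order criterion is Proposition \ref{order}. For its optimality, let $d\geq4$ and take $m=d-3$, $n=1$ and $v=1$ in Subsection \ref{family}. Then $\bV(\cJ_W^{d-3})$ is holomorphically convex. By Proposition \ref{model}, the scalar component of a bulk cocycle restricts on $Z_W$ to a function $h\in\cO(G)$ with $\gamma\partial_vh=0$. So $h$ is constant. As $Z_W$ is non-compact, the pair is not critically convex. \qed

\begin{thebibliography}{99}
\bibitem{BDLT} E. M. Babalic, D. Doryn, C. I. Lazaroiu, M. Tavakol, \emph{Differential models for B-type open-closed topological Landau-Ginzburg theories}, arXiv:1610.09103.
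\bibitem{BS} C. B\u anic\u a, O. St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.
\bibitem{DL} D. Doryn, C. I. Lazaroiu, \emph{Non-degeneracy of cohomological traces for general Landau-Ginzburg models}, arXiv:1802.06261.
\bibitem{DM} T. Dyckerhoff, D. Murfet, \emph{The Kapustin-Li formula revisited}, arXiv:1004.0687.
\bibitem{Kaz} H. Kazama, \emph{$\bar\partial$ cohomology of $(H,C)$-groups}, Publ. RIMS 20 (1984), 297--317.
\bibitem{Kim} B. Kim, \emph{Hirzebruch-Riemann-Roch for global matrix factorizations}, arXiv:2106.00435.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem{Li} M.-L. Li, \emph{Serre duality for the cohomology of Landau-Ginzburg models}, arXiv:1812.02279.
\bibitem{LW} S. Li, H. Wen, \emph{On the $L^2$-Hodge theory of Landau-Ginzburg models}, arXiv:1903.02713.
\bibitem{Mal} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.
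\bibitem{Prill} D. Prill, \emph{The divisor class groups of some rings of holomorphic functions}, Math. Z. 121 (1971), 58--80.
\bibitem{Ramis} J.-P. Ramis, \emph{Th\'eor\`emes de s\'eparation et de finitude pour l'homologie et la cohomologie des espaces $(p,q)$-convexes-concaves}, Ann. Scuola Norm. Sup. Pisa 27 (1973), 933--997.
\bibitem{Sch} H. H. Schaefer, \emph{Topological vector spaces}, Springer, 1971.
\bibitem{Serre} J.-P. Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. 29 (1955), 9--26.
\bibitem{Tel} C. Teleman, \emph{Matrix factorisation of Morse-Bott functions}, arXiv:1611.07057.
\bibitem{Vogt} C. Vogt, \emph{Line bundles on toroidal groups}, J. Reine Angew. Math. 335 (1982), 197--215.
\bibitem{Wie} K.-W. Wiegmann, \emph{\"Uber Quotienten holomorph-konvexer komplexer R\"aume}, Math. Z. 97 (1967), 251--258.
\bibitem{Wlo} J. W\l odarczyk, \emph{Resolution of singularities of analytic spaces}, Proceedings of the G\"okova Geometry-Topology Conference 2008, 31--63.
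\end{thebibliography}

\end{document}
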